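\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{de}{Definition}[section]
\newcommand{\R}{{\bf R}}

\title{Simplicial rearrangement and the Rogers--Shephard constant for $\alpha$-concave functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We compare the difference function of a convex function in $\R^n$ with that of its rearrangement into simplices with a common vertex. Each sublevel set of the former has at most twice the volume of the corresponding set of the latter. This determines, within a factor smaller than $2$, the optimal constant $C(n,\alpha)$ in Colesanti's Rogers--Shephard inequality for $\alpha$-concave functions, for every $n$ and every $\alpha<0$. For $\beta=-1/\alpha<n$ its order is $2^n\sqrt{(1+\beta)/n}$. In this range we obtain the exact constant for functions with homothetic level sets, but not for general functions.
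\end{abstract}

\section{Introduction and results}

Many inequalities for convex bodies have counterparts for functions, with infimal convolution in the role of Minkowski addition. When the extremal bodies are balls, the functional inequality can often be reduced to one variable by Schwarz symmetrization. Here we look for a reduction of this kind in a problem whose extremal bodies are simplices.

Let $|\cdot|$ denote Lebesgue measure. Rogers and Shephard \cite{RS1,RS2} proved that every convex body $K\subset\R^n$ containing the origin satisfies
\begin{equation}\label{RS}
|K-K|\le\binom{2n}{n}|K|,\qquad |{\rm co}(K\cup(-K))|\le 2^n|K|.
\end{equation}
A simplex with a vertex at the origin gives equality in both.

Colesanti \cite{C} introduced a scale of functional versions of (\ref{RS}). Let $\alpha<0$, and write $\beta=-1/\alpha$ throughout. A function $f:\R^n\to[0,\infty]$ is \emph{$\alpha$-concave} if $f^\alpha$ is convex. Its \emph{difference function} is
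\[
\Delta_\alpha f(z)=\sup_{x+y=2z}\left(\frac{f(x)^\alpha+f(-y)^\alpha}{2}\right)^{1/\alpha}.
\]
The limiting cases $\alpha=0$ and $\alpha=-\infty$ concern log-concave and quasi-concave functions, with the geometric mean and the minimum respectively. The problem posed in \cite[\S4]{C} is to find
\[
C(n,\alpha)=\sup\left\{\frac{\int\Delta_\alpha f}{\int f}\ :\ f\text{ is $\alpha$-concave},\ 0<\int f<\infty\right\}.
\]
Colesanti showed that $C(n,0)=2^n$ and $C(n,-\infty)=2^{-n}\binom{2n}{n}$, and that in between
\begin{equation}\label{old}
C(n,\alpha)\le2^{\beta-n}\binom{2n}{n}.
\end{equation}
He solved the problem for $n=1$ by proving that decreasing rearrangement on a half-line increases the difference function.

Later work treats pairs of log-concave functions \cite{AGJV}, general measures \cite{AHRYZ} and sections \cite{R}. Madiman, Manui, Zawalski and Zvavitch \cite{MMZZ} obtained a sharp Rogers--Shephard inequality for $\alpha$-concave functions, for an operation different from $\Delta_\alpha$. Kotrbat\'y and Mouamine \cite{KM} recently proved Godbersen's conjecture and deduced the $L_p$ Rogers--Shephard inequality, whose planar case is due to Bianchini and Colesanti \cite{BC}.

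\bigskip

We extend the rearrangement method to all dimensions, at the cost of an absolute factor. For a convex function $\phi:\R^n\to(-\infty,\infty]$ put
\[
V_\phi(t)=|\{\phi<t\}|,\qquad D\phi(z)=\inf_{x-y=z}\big(\phi(x)+\phi(y)\big).
\]
We call $\phi$ \emph{admissible} if it is finite on a nonempty open set and $V_\phi(t)<\infty$ for all $t\in\R$.

\begin{de}
The simplicial rearrangement of an admissible $\phi$ is
\[
\phi^\triangle(x)=\inf\left\{t\ :\ V_\phi(t)>\frac{(x_1+\dots+x_n)^n}{n!}\right\}\quad\text{for }x\in[0,\infty)^n,
\]
and $\phi^\triangle=\infty$ elsewhere. Here $\inf\emptyset=\infty$.
\end{de}

As we shall check, $\phi^\triangle$ is convex and $V_{\phi^\triangle}=V_\phi$. Our main result is the following.

\begin{thm}\label{T1}
For every admissible $\phi$ and every $r\in\R$,
\[
V_{D\phi}(r)\le 2\,V_{D(\phi^\triangle)}(r)-\binom{2n}{n}V_\phi(r/2).
\]
\end{thm}

Equality holds when $\phi$ is zero on a simplex and infinite outside it. By the layer cake formula, every continuous nonincreasing $F\ge0$ with $F(\infty)=0$ satisfies
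\[
\int F(D\phi)\le2\int F\big(D(\phi^\triangle)\big).
\]
Thus, up to a factor $2$, each inequality of Colesanti's type becomes a problem in one variable. For power functions $F$ that problem can be solved exactly. Write $\binom ab=\frac{\Gamma(a+1)}{\Gamma(b+1)\Gamma(a-b+1)}$ and
\[
S(n,\beta)=2^{\beta-n}\sum_{k=0}^n\binom nk^2\binom{\beta}{k\beta/n}^{-1},\qquad
A(n,\beta)=2^{\beta-n}\binom{2n}{n}\binom{\beta}{\beta/2}^{-1}.
\]

\begin{thm}\label{T2}
Let $0<\beta<n$. Among the $\alpha$-concave $f$ with $0<\int f<\infty$ for which $f^\alpha$ equals its simplicial rearrangement, the supremum of $\int\Delta_\alpha f/\int f$ is $S(n,\beta)$.
\end{thm}

The sum in $S(n,\beta)$ is the $L_p$ Rogers--Shephard constant of \cite{KM} for $1/p=1-\beta/n$. For general functions we obtain the following.

\begin{thm}\label{T3}
If $0<\beta<n$, then
\[
A(n,\beta)\le S(n,\beta)\le C(n,\alpha)\le 2A(n,\beta)-2^{-n}\binom{2n}{n}.
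\]
If $\beta\ge n$, then $C(n,\alpha)=2^n$.
\end{thm}

The second assertion follows quickly from the log-concave case and is included for completeness. By Stirling's formula, the first shows that for $\beta<n$ the constant $C(n,\alpha)$ lies between two absolute multiples of
\[
2^n\sqrt{\frac{1+\beta}{n}}.
\]
So (\ref{old}) is too large by a factor of order $2^\beta/\sqrt{1+\beta}$.

These results fall short of a complete solution of Colesanti's problem. We expect that $C(n,\alpha)=S(n,\beta)$ for $\beta<n$. This agrees with the value $2^\beta$ found in \cite{C} for $n=1$, and $S(n,\beta)$ has the correct limits as $\beta\to0$ and $\beta\to n$. We prove the bound $S(n,\beta)$ only for functions with homothetic level sets.

\bigskip

Theorems \ref{T1}--\ref{T3} are proved in \S\ref{S2}. The geometric input is the section--projection inequality of \cite{RS2}, applied to the sublevel sets of $\phi(x)+\phi(y)$ in $\R^{2n}$. In \S\ref{S3} we derive an inequality for convex bodies which contains both parts of (\ref{RS}). Homothetic level sets are treated in \S\ref{S4}.

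\section{Proof of the main results}\label{S2}

Fix an admissible $\phi$ and write $K_t=\{\phi<t\}$, $V=V_\phi$ and $m=\inf\phi$.

A nonempty $K_t$ has interior points: shrink a ball on which $\phi$ is bounded towards a point of $K_t$. Having finite volume, $K_t$ is then bounded. Since $\phi$ has an affine minorant, $m$ is finite. The function $V$ is left-continuous, and it is positive exactly on $(m,\infty)$. The inclusion $(1-\lambda)K_s+\lambda K_t\subset K_{(1-\lambda)s+\lambda t}$ and the Brunn--Minkowski inequality show that $\rho=(n!\,V)^{1/n}$ is concave on $(m,\infty)$. In particular, $V$ is log-concave and locally Lipschitz there. Left-continuity gives
\begin{equation}\label{lev}
\{\phi^\triangle<t\}=\{x\in[0,\infty)^n:\ x_1+\dots+x_n<\rho(t)\}.
\end{equation}
Hence $\phi^\triangle$ is convex, $\phi^\triangle(0)=m$ and $V_{\phi^\triangle}=V$.

For $0\le\theta\le1$ let $\mu_\theta$ be the measure on $\R$ with
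\[
\mu_\theta((-\infty,t))=V(t)^\theta,
\]
where $0^0=0$. Thus $\mu_0$ is the unit mass at $m$, and $\mu_1$ is the image of Lebesgue measure on $\{\phi<\infty\}$ under $\phi$. On $(m,\infty)$ the measure $\mu_\theta$ has density $\theta V^{\theta-1}V'$. Put
\[
J_\theta(r)=(\mu_\theta\otimes\mu_{1-\theta})\{(s,t):s+t<r\}.
\]

We need three lemmas. The first computes the level sets of $D(\phi^\triangle)$.

\begin{lm}\label{L1}
$\displaystyle V_{D(\phi^\triangle)}(r)=\sum_{k=0}^n\binom nk^2J_{k/n}(r)$.
\end{lm}

\begin{proof}
Let $z_+$ and $z_-$ be the coordinatewise positive and negative parts of $z$. If $z=x-y$ with $x,y\in[0,\infty)^n$, then $x\ge z_+$ and $y\ge z_-$ in every coordinate. On the orthant, $\phi^\triangle$ is nondecreasing in each variable, so
\[
D(\phi^\triangle)(z)=\phi^\triangle(z_+)+\phi^\triangle(z_-).
\]
Consider one of the $\binom nk$ orthants with $k$ positive coordinates. By (\ref{lev}), the condition $\phi^\triangle(z_+)<s$ defines a set of $k$-dimensional measure $\rho(s)^k/k!$. Likewise, $\phi^\triangle(z_-)<t$ defines a set of $(n-k)$-dimensional measure $\rho(t)^{n-k}/(n-k)!$. The product of these numbers is
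\[
\binom nk V(s)^{k/n}V(t)^{1-k/n}.
\]
So on this orthant the map $z\mapsto(\phi^\triangle(z_+),\phi^\triangle(z_-))$, where finite, sends Lebesgue measure to $\binom nk\,\mu_{k/n}\otimes\mu_{1-k/n}$. It remains to sum over the orthants.
\end{proof}

The second lemma is an instance of the section--projection inequality of Rogers and Shephard. We recall their argument.

\begin{lm}\label{L2}
Let $\Omega_r=\{(x,y)\in\R^{2n}:\phi(x)+\phi(y)<r\}$. Then
\[
V_{D\phi}(r)\,V(r/2)\le\binom{2n}{n}|\Omega_r|.
\]
\end{lm}

\begin{proof}
We may assume $r>2m$. Let $F_z=\{y:(y+z,y)\in\Omega_r\}$. Then $F_0=K_{r/2}$, and $F_z$ is nonempty exactly when $z$ belongs to $P=\{D\phi<r\}$. The set $P$ is a bounded convex neighborhood of the origin; let $\|\cdot\|$ be its gauge.

If $\|z\|<\lambda<1$, the convexity of $\Omega_r$ gives $F_z\supset(1-\lambda)F_0+\lambda F_{z/\lambda}$. Hence $|F_z|\ge(1-\|z\|)^n|F_0|$ on $P$, and
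\[
|\Omega_r|=\int_P|F_z|\,dz\ge|F_0|\,|P|\,n\int_0^1\lambda^{n-1}(1-\lambda)^n\,d\lambda
=\binom{2n}{n}^{-1}|F_0|\,|P|.\qedhere
\]
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T1}]
For $r\le2m$ all terms vanish. Let $c=r/2>m$, and for $c<s<r-m$ put
\[
q(s)=\frac{V(r-s)}{V(s)}\in(0,1].
\]
Split the half-plane $\{s+t<r\}$ into the parts $\{s<c,\ t<c\}$, $\{s\ge c\}$ and $\{t\ge c\}$. None of the measures $\mu_\theta$ has an atom at $c$. Therefore
\begin{equation}\label{J}
J_\theta(r)=V(c)+\int_c^{r-m}\big(\theta q^{1-\theta}+(1-\theta)q^\theta\big)V'(s)\,ds,
\end{equation}
and, using the same splitting for $\mu_1\otimes\mu_1$,
\[
|\Omega_r|=V(c)^2+2\int_c^{r-m}V(r-s)V'(s)\,ds.
\]
Log-concavity gives $V(c)^2\ge V(s)V(r-s)$, that is, $V(r-s)/V(c)\le q(s)^{1/2}$. By Lemma \ref{L2} and (\ref{J}),
\begin{equation}\label{up}
V_{D\phi}(r)\le\binom{2n}{n}\Big(V(c)+2\int_c^{r-m}q^{1/2}V'\,ds\Big)
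=\binom{2n}{n}\big(2J_{1/2}(r)-V(r/2)\big).
\end{equation}

On the other hand, the arithmetic--geometric mean inequality and $q\le1$ give
\[
\theta q^{1-\theta}+(1-\theta)q^\theta\ge q^{2\theta(1-\theta)}\ge q^{1/2}.
\]
So $J_\theta\ge J_{1/2}$ for every $\theta$. Since $\sum_k\binom nk^2=\binom{2n}{n}$, Lemma \ref{L1} yields
\[
V_{D(\phi^\triangle)}(r)\ge\binom{2n}{n}J_{1/2}(r).
\]
Together with (\ref{up}), this proves the theorem.
\end{proof}

Now let $f$ be $\alpha$-concave with $0<\int f<\infty$. Then $\phi=f^\alpha$ is nonnegative and admissible, $f=\phi^{-\beta}$, and $\Delta_\alpha f(z)=(D\phi(2z)/2)^{-\beta}$. The layer cake formula gives
\begin{equation}\label{cake}
\int f=\beta\int_0^\infty \frac{V(t)}{t^{\beta+1}}\,dt,\qquad
\int\Delta_\alpha f=2^{\beta-n}\beta\int_0^\infty \frac{V_{D\phi}(r)}{r^{\beta+1}}\,dr.
\end{equation}
We shall also use the identity
\begin{equation}\label{ker}
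(a+b)^{-\beta}=\beta(\beta+1)\int_a^\infty\!\!\int_b^\infty\frac{dt\,ds}{(s+t)^{\beta+2}},\qquad a,b\ge0.
\end{equation}
The third lemma is a classical estimate of Hilbert type for a homogeneous kernel.

\begin{lm}\label{L3}
For $0\le\theta\le1$,
\[
\beta\int_0^\infty\frac{J_\theta(r)}{r^{\beta+1}}\,dr
=\beta(\beta+1)\int_0^\infty\!\!\int_0^\infty\frac{V(s)^\theta V(t)^{1-\theta}}{(s+t)^{\beta+2}}\,ds\,dt
\le\binom{\beta}{\theta\beta}^{-1}\int f.
\]
\end{lm}

\begin{proof}
The first expression is the integral of $(a+b)^{-\beta}$ against $\mu_\theta\otimes\mu_{1-\theta}$. So the equality follows from (\ref{ker}) and Tonelli's theorem.

In the double integral put $s=\lambda r$ and $t=(1-\lambda)r$, so that $ds\,dt=r\,dr\,d\lambda$. H\"older's inequality and (\ref{cake}) give
\[
\beta\int_0^\infty\frac{V(\lambda r)^\theta\, V((1-\lambda)r)^{1-\theta}}{r^{\beta+1}}\,dr
\le\lambda^{\theta\beta}(1-\lambda)^{(1-\theta)\beta}\int f.
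\]
Finally, $(\beta+1)\int_0^1\lambda^{\theta\beta}(1-\lambda)^{(1-\theta)\beta}\,d\lambda=\binom{\beta}{\theta\beta}^{-1}$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T2}]
The upper bound follows from (\ref{cake}) and Lemmas \ref{L1} and \ref{L3}.

For the lower bound take $\beta<b\le n$. Let $\phi(x)=(x_1+\dots+x_n)^{n/b}$ when $x\in[0,\infty)^n$ and $x_1+\dots+x_n<1$, and let $\phi=\infty$ elsewhere. Then $\phi$ is convex, $\phi=\phi^\triangle$, and $V(t)=\min\{t,1\}^b/n!$ for $t>0$. For $f=\phi^{-\beta}$ we find
\[
\int f=\frac{b}{n!\,(b-\beta)}.
\]
For $0<r\le1$ the beta integral gives $J_\theta(r)=\binom{b}{\theta b}^{-1}r^b/n!$. Keeping only these values of $r$ in (\ref{cake}), we get
\[
\frac{\int\Delta_\alpha f}{\int f}\ge\frac{\beta}{b}\,2^{\beta-n}\sum_{k=0}^n\binom nk^2\binom{b}{kb/n}^{-1}.
\]
The right-hand side tends to $S(n,\beta)$ as $b$ decreases to $\beta$.
\end{proof}

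\begin{proof}[\bf Proof of Theorem \ref{T3}]
\emph{Case $\beta<n$.} The log-convexity of $\Gamma$ gives $\binom{\beta}{\theta\beta}\le\binom{\beta}{\beta/2}$, hence $A(n,\beta)\le S(n,\beta)$. Theorem \ref{T2} gives $S(n,\beta)\le C(n,\alpha)$. Inserting (\ref{up}) in (\ref{cake}) and applying Lemma \ref{L3} with $\theta=1/2$, we obtain
\[
\int\Delta_\alpha f\le2^{\beta-n}\binom{2n}{n}\left(2\binom{\beta}{\beta/2}^{-1}-2^{-\beta}\right)\int f.
\]
This is the remaining inequality.

\emph{Case $\beta\ge n$.} Apply Colesanti's inequality $C(n,0)=2^n$ to $e^{-u\phi}$, where $u>0$:
\[
\int e^{-uD\phi(2z)/2}\,dz\le2^n\int e^{-u\phi(x)}\,dx.
\]
Multiplying by $u^{\beta-1}/\Gamma(\beta)$ and integrating in $u$ gives $C(n,\alpha)\le2^n$.

Conversely, write $|x|_1=\sum_i|x_i|$. Let $f(x)=(1+|x|_1)^{-\beta}$ when $x\in[0,\infty)^n$ and $|x|_1\le R$, and let $f=0$ elsewhere. Then $\Delta_\alpha f(z)=(1+|z|_1)^{-\beta}$ for $|z|_1\le R/2$. Hence
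\[
\frac{\int\Delta_\alpha f}{\int f}\ge2^n\,\frac{\int_0^{R/2}t^{n-1}(1+t)^{-\beta}\,dt}{\int_0^{R}t^{n-1}(1+t)^{-\beta}\,dt}.
\]
As $R\to\infty$, both integrals converge to the same limit if $\beta>n$, and both are asymptotic to $\log R$ if $\beta=n$. So $C(n,\alpha)\ge2^n$.
\end{proof}

\section{An application to convex bodies}\label{S3}

Let $K\subset\R^n$ be a convex body and $B$ a real $n\times n$ matrix, and write $t^B=e^{(\log t)B}$. We say that $B$ is \emph{adapted} to $K$ if the bodies $t^BK$ increase with $t>0$ and the set $\{(x,t):t>0,\ x\in t^BK\}$ is convex. In this case ${\rm tr}\,B\ge0$. Define
\[
D_BK=\bigcup_{0<t<1}\big(t^BK-(1-t)^BK\big).
\]
If $0\in K$, the matrix $(1-1/p)I$ is adapted for $1\le p\le\infty$, and the closure of $D_BK$ is then the $L_p$ difference body. A general $B$ allows different exponents in different directions.

\begin{thm}\label{T4}
If $B$ is adapted to $K$ and $b={\rm tr}\,B$, then
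\[
|D_BK|\le2^b\binom{2b}{b}^{-1}\binom{2n}{n}|K|.
\]
\end{thm}

The choices $B=0$ and $B=I$ give the two sharp inequalities (\ref{RS}). For the scalar matrices between them, the optimal constant is the one in \cite{KM}.

\begin{proof}
The function $\phi(x)=\inf\{t>0:x\in t^BK\}$ is admissible, with $V(t)=t^b|K|$ for $t>0$. Therefore $|\Omega_r|=\binom{2b}{b}^{-1}r^{2b}|K|^2$, and Lemma \ref{L2} gives
\[
V_{D\phi}(r)\le(2r)^b\binom{2b}{b}^{-1}\binom{2n}{n}|K|.
\]
Since $D_BK\subset\{D\phi<r\}$ for every $r>1$, it suffices to let $r$ decrease to $1$.
\end{proof}

\section{Functions with homothetic level sets}\label{S4}

The factor $2$ in Theorem \ref{T3} disappears when all level sets have the same shape. Their centers of homothety may vary with the level.

\begin{thm}\label{T5}
Let $0<\beta<n$, and let $f$ be $\alpha$-concave with $0<\int f<\infty$. Assume that the closures of the nonempty sets $\{f>\tau\}$, $\tau>0$, are positively homothetic to one another. Then
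\[
\int\Delta_\alpha f\le S(n,\beta)\int f,
\]
and the constant is optimal.
\end{thm}

\begin{proof}
We adapt the way in which \cite{KM} derives the $L_p$ inequality from Godbersen's inequality. The latter \cite[Theorem 1.1]{KM} states that, for every convex body $K\subset\R^n$, the mixed volume of $k$ copies of $K$ and $n-k$ copies of $-K$ is at most $\binom nk|K|$.

Let $\phi=f^\alpha$ and keep the notation of \S\ref{S2}. Expanding in mixed volumes and using the hypothesis, we get
\begin{equation}\label{God}
|K_s-K_t|\le\sum_{k=0}^n\binom nk^2V(s)^{k/n}V(t)^{1-k/n}.
\end{equation}
If $z=x-y$, then $z\in K_s-K_t$ whenever $s>\phi(x)$ and $t>\phi(y)$. Using (\ref{ker}) and taking the supremum over such pairs $(x,y)$, we find
\[
D\phi(z)^{-\beta}\le\beta(\beta+1)\int_0^\infty\!\!\int_0^\infty\frac{{\bf 1}_{K_s-K_t}(z)}{(s+t)^{\beta+2}}\,ds\,dt.
\]
Integrate in $z$, and apply (\ref{God}) and Lemma \ref{L3}. Since $\int\Delta_\alpha f=2^{\beta-n}\int(D\phi)^{-\beta}$, the inequality follows. Optimality follows from Theorem \ref{T2}.
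\end{proof}

Inequality (\ref{God}) fails for general pairs of convex bodies, so this argument does not remove the factor $2$ for arbitrary $\alpha$-concave functions. We also do not know whether $V_{D\phi}\le V_{D(\phi^\triangle)}$ holds for every admissible $\phi$ when $n\ge2$. By Theorem \ref{T2}, this inequality would complete the solution of Colesanti's problem.

\begin{thebibliography}{9}

\bibitem{AGJV} D. Alonso-Guti\'errez, B. Gonz\'alez Merino, C. H. Jim\'enez and R. Villa, \emph{Rogers--Shephard inequality for log-concave functions}, arXiv:1410.2556.

\bibitem{AHRYZ} D. Alonso-Guti\'errez, M. A. Hern\'andez Cifre, M. Roysdon, J. Yepes Nicol\'as and A. Zvavitch, \emph{On Rogers--Shephard type inequalities for general measures}, arXiv:1809.04051.

\bibitem{BC} C. Bianchini and A. Colesanti, \emph{A sharp Rogers and Shephard inequality for the $p$-difference body of planar convex bodies}, Proc. Amer. Math. Soc. 136 (2008), 2575--2582.

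\bibitem{C} A. Colesanti, \emph{Functional inequalities related to the Rogers--Shephard inequality}, Mathematika 53 (2006), 81--101; arXiv:math/0512098.

\bibitem{KM} J. Kotrbat\'y and M. A. Mouamine, \emph{Godbersen's conjecture and the $L_p$-Rogers--Shephard inequality}, arXiv:2607.20387.

\bibitem{MMZZ} M. Madiman, A. Manui, B. Zawalski and A. Zvavitch, \emph{Integral inequalities for $\alpha$-convolutions of $\alpha$-concave functions}, arXiv:2608.10456.

\bibitem{RS1} C. A. Rogers and G. C. Shephard, \emph{The difference body of a convex body}, Arch. Math. 8 (1957), 220--233.

\bibitem{RS2} C. A. Rogers and G. C. Shephard, \emph{Convex bodies associated with a given convex body}, J. London Math. Soc. 33 (1958), 270--281.

\bibitem{R} M. Roysdon, \emph{Rogers--Shephard type inequalities for sections}, arXiv:1904.03255.

\end{thebibliography}

\end{document}
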